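# Tensor Ideals and Schur-Weyl Duality at Roots of Unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schur-Weyl duality for the quantum groups $U_{r,s}(\mathfrak{gl}_n)$ is governed, for all $n$ at once, by the HOMFLY-PT skein category. We classify the thick tensor ideals of this category when $rs^{-1}$ is a primitive $e$-th root of unity in characteristic zero. Whenever nontrivial ideals exist, they correspond to the upper sets in a congruence class of dominant weights of $\mathfrak{sl}_e$, and they are generated by $e$-cores. We also determine all prime ideals of morphisms that contain an antisymmetrizer. The proof classifies the thick ideals of tilting modules for quantum $\mathfrak{gl}_n$ with no restriction on $e$.

## Introduction

Benkart and Witherspoon [BW] proved that the Hecke algebra $H_k(r,s)$ maps onto the centralizer of $U_{r,s}(\mathfrak{gl}_n)$ on the $k$-th tensor power of its natural module, provided $rs^{-1}$ is not a root of unity. The complementary problem is to find all the ways in which the Hecke algebras can fail to act faithfully on the tensor powers of an object with a dual. The universal such object generates the HOMFLY-PT skein category $\mathcal S$, so the problem asks for the tensor ideals of $\mathcal S$.

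In the classical limit, $\mathcal S$ is Deligne's category for the general linear groups. There Comes [C] showed that the thick ideals form a single chain, given by the supergroups $GL(m|l)$, and Coulembier [Co] showed that they determine all ideals of morphisms. Here we treat the case excluded in [BW], in which $rs^{-1}$ has finite order $e\ge2$. Brundan [B] described the Grothendieck group of $\mathcal S$ in this case, but to our knowledge the ideals have not been classified.

The answer is controlled by $\mathfrak{sl}_e$. The category $\mathcal S$ has a framing parameter $t$, and it has nontrivial ideals only when $t^2$ is a power of $rs^{-1}$. In that case our main result (Theorem 4.2) says that every indecomposable object generates the same thick ideal as exactly one object $B_\lambda$. Here $\lambda$ is a dominant weight of $\mathfrak{sl}_e$ and $B_\lambda$ comes from an explicit $e$-core. Inclusions of these ideals are given by the dominance order, so for $e\geq3$ they no longer form a chain.

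Section 2 separates the cores by evaluating characters along Levi subgroups. In Section 3 we classify the thick ideals of tilting modules for quantum $\mathfrak{gl}_n$. This is due to Ostrik [O] when $e>n$, but we need $n$ arbitrarily large with $e$ fixed, and then there are no regular blocks. Section 4 transfers the result to $\mathcal S$. In Section 5 we prove that each prime ideal of morphisms containing an antisymmetrizer is the kernel of an explicit functor to a product of Verlinde categories (Theorem 5.4). The remaining ideals of morphisms are not classified here, although we prove that each nonzero one contains the identity of a nonzero object.

The use of affine Kazhdan-Lusztig cells follows [O]. Dominant weights index the cells of quantum affine algebras in [Mc] and [BN], which suggests the form of the answer. Restriction to a Levi subgroup followed by semisimplification appears in [BEEO]. The relation between prime ideals of morphisms and cells of tilting modules is studied in [CEO].

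The ground field $\mathbb K$ is algebraically closed of characteristic zero.

## §1. Preliminaries

Fix nonzero $r,s\in\mathbb K$ such that $r^{-1}s$ has finite order $e\geq2$. Choose $q$ with $q^2=r^{-1}s$ and $q^e=-1$, so that $q$ has order $2e$. After rescaling its generators by $qs^{-1}$, the algebra $H_k(r,s)$ becomes the Hecke algebra $H_k$ with quadratic relation $(T_i-q)(T_i+q^{-1})=0$. Its *antisymmetrizer* is
$$a_k=\sum_{w\in S_k}(-q)^{-\ell(w)}T_w .$$

Let $V$ be the natural $n$-dimensional module, and let $R$ be the two-parameter $R$-matrix [BW, (5.6)]. Multiply each basis tensor of $V^{\otimes k}$ by $(qr)^{j}$, where $j$ is the number of inversions in its sequence of indices. In the new basis the operators $qR_i$ are the usual one-parameter operators. So the two actions of $H_k$ are isomorphic, and we may compute with the one-parameter quantum group.

### Tilting modules

Let $U_n$ be Lusztig's divided power form of quantum $\mathfrak{gl}_n$ at $q$, and let $\mathcal T_n$ be its category of tilting modules with weights in $\mathbb Z^n$. Put $\rho=(n-1,\dots,1,0)$. We use the following facts.

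**(T1)** [D] The category $\mathcal T_n$ contains $V$ and is closed under tensor products, duals and summands. Its indecomposable objects are the modules $T(x)$ of highest weight $x-\rho$, where $x\in\mathbb Z^n$ is strictly decreasing. Their characters form a basis of the symmetric Laurent polynomials in $z_1,\dots,z_n$. The restriction of a tilting module to a Levi subalgebra is a direct sum of outer tensor products of indecomposable tilting modules.

**(T2)** [DPS] The map $H_k\to\operatorname{End}_{U_n}(V^{\otimes k})$ is surjective. It is injective if $n\geq k$, and it kills $a_{n+1}$ if $k=n+1$.

**(T3)** [AP] The Steinberg module $T(e\rho)$ is projective and injective among finite-dimensional $U_n$-modules. If $n\le e$, the quantum dimension
$$\dim_qT(x)=\operatorname{ch}T(x)(q^{n-1},q^{n-3},\dots,q^{1-n})$$
is zero unless $x_1-x_n<e$. In the latter case it is positive under the embedding $q\mapsto\exp(\pi i/e)$.

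### The skein category

Fix a nonzero $t\in\mathbb K$. Consider linear combinations of framed oriented tangles, subject to three relations. A positive crossing minus a negative crossing equals $q-q^{-1}$ times their smoothing, a positive curl equals $t$, and a circle equals $(t-t^{-1})/(q-q^{-1})$. Let $\mathcal S$ be the additive Karoubi envelope of the resulting category. It is rigid and braided, and is generated by an object $\uparrow$ and its dual $\downarrow$.

We refer to [B] for its basic properties. As a monoidal category it depends on $t$ only through $t^2$. We have $\operatorname{End}(\uparrow^{\otimes k})=H_k$, and there are no nonzero morphisms between different powers of $\uparrow$. Braiding and bending strands identify every other morphism space between words in $\uparrow,\downarrow$ with one of these. In particular $\mathcal S$ is a Krull-Schmidt category.

If $t^2=q^{2n}$, there is a monoidal functor
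$$\Psi_n:\mathcal S\to\mathcal T_n,\qquad \uparrow\ \mapsto V. \tag{1.1}$$
By (T2) and bending, $\Psi_n$ is full, and it is injective on any given morphism space once $n$ is large enough.

A *thick ideal* of $\mathcal S$ or $\mathcal T_n$ is a class of objects closed under isomorphisms, finite direct sums, summands, and tensor products with arbitrary objects. A proper thick ideal is *prime* if it contains $X$ or $Y$ whenever it contains $X\otimes Y$. The thick ideal $\langle X\rangle$ generated by $X$ consists of the summands of the objects $X\otimes Z$. We write $X\sim Y$ if $\langle X\rangle=\langle Y\rangle$. The next lemma is standard.

**Lemma 1.2.** *Let $\epsilon:X\otimes X^*\to\mathbf 1$ be the evaluation. Then $Y\in\langle X\rangle$ if and only if $\epsilon\otimes1_Y$ is a split epimorphism.*

*Proof.* If the map splits, then $Y$ is a summand of $X\otimes X^*\otimes Y$. Conversely, it splits for $Y=X$ by the zigzag identity. It therefore splits for $X\otimes Z$ and for every summand of $X\otimes Z$. $\square$

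### Cores

Let $\Pi_n$ be the set of partitions of $n$ with at most $e$ parts, with the dominance order $\trianglelefteq$. For a sequence $m=(m_1,\dots,m_e)$ of nonnegative integers with sum $n$, set
$$X(m)=\{\,i-1+ej\mid 1\le i\le e,\ 0\le j<m_i\,\}. \tag{1.3}$$
List this set in decreasing order and put $\kappa(m)=X(m)-\rho$. This partition is an $e$-core, and it does not change when $1$ is added to every $m_i$.

If $\kappa$ is an $e$-core of size $k$, then the Specht module $S^\kappa$ is simple and projective, and it is the only Specht module in its block [M]. Let $\varepsilon_\kappa\in H_k$ be a primitive idempotent of that block. By Young's rule, the character of $\varepsilon_\kappa V^{\otimes k}$ is the Schur polynomial $s_\kappa(z_1,\dots,z_n)$.

For $\pi\in\Pi_n$, define
$$T_\pi=\varepsilon_{\kappa(\pi)}V^{\otimes|\kappa(\pi)|}.$$
This module is nonzero, and it is indecomposable by (T2). Hence $T_\pi=T(X(\pi))$ and $\operatorname{ch}T_\pi=s_{\kappa(\pi)}$.

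## §2. Evaluation of characters

Let $\sigma\in\Pi_n$ have column lengths $n_1,\dots,n_l$. Each of these is at most $e$. Take indeterminates $u_1,\dots,u_l$, and let $y_\sigma=(y_1,\dots,y_n)$ be the concatenation of the strings
$$(u_jq^{n_j-1},\,u_jq^{n_j-3},\,\dots,\,u_jq^{1-n_j}),\qquad 1\le j\le l. \tag{2.1}$$
For $T\in\mathcal T_n$, let $\operatorname{ev}_\sigma(T)$ be the value of $\operatorname{ch}T$ at $y_\sigma$. It is a Laurent polynomial in the $u_j$.

**Lemma 2.2.** *The modules $T\in\mathcal T_n$ with $\operatorname{ev}_\sigma(T)=0$ form a prime thick ideal.*

*Proof.* The map $\operatorname{ev}_\sigma$ is additive and multiplicative with values in a domain, so only closure under summands needs proof. Restrict $T$ to the Levi subalgebra with blocks of sizes $n_1,\dots,n_l$. Each indecomposable summand of the restriction contributes a monomial in the $u_j$ times a product of quantum dimensions. By (T3), all these coefficients become nonnegative under $q\mapsto\exp(\pi i/e)$. So no cancellation occurs. $\square$

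**Proposition 2.3.** *For $\pi,\sigma\in\Pi_n$, we have $\operatorname{ev}_\sigma(T_\pi)\neq0$ if and only if $\pi\trianglelefteq\sigma$.*

*Proof.* The coordinates of $y_\sigma$ are distinct, so the denominator in the determinantal formula for $s_{\kappa(\pi)}$ does not vanish. For any sequence $m$ as in (1.3), consider the numerator
$$N(m)=\det\big(y_h^{\,x}\big)_{1\le h\le n,\ x\in X(m)} .$$
We claim that $N(m)\neq0$ if and only if there is a matrix of zeros and ones with row sums $n_1,\dots,n_l$ and column sums $m_1,\dots,m_e$. For $m=\pi$, this condition is equivalent to $\pi\trianglelefteq\sigma$ by the Gale-Ryser theorem [R].

Let $A\subseteq X(m)$ have $n_j$ elements, and write $\Sigma A$ for their sum. The minor formed from the $j$-th string and the columns in $A$ is a nonzero constant times
$$u_j^{\Sigma A}\prod_{x<x'\text{ in }A}\big(q^{-2x'}-q^{-2x}\big).$$
It is nonzero exactly when the elements of $A$ are distinct modulo $e$. If $N(m)\neq0$, the Laplace expansion therefore gives a partition of $X(m)$ into such sets of sizes $n_1,\dots,n_l$. Recording their residues gives the required matrix.

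For the converse we use induction on $l$, the case $l=0$ being trivial. Suppose a matrix exists. Then at least $n_1$ of the $m_i$ are positive. Among the $n_1$-element subsets of $X(m)$ with distinct residues, there is a unique one, $A$, of largest sum. It consists of the $n_1$ largest of the numbers $i-1+e(m_i-1)$ with $m_i>0$. Let $I$ be the set of corresponding indices $i$. Then $m_i\ge m_{i'}$ whenever $i\in I$ and $i'\notin I$.

We may assume that the first row of our matrix is the indicator vector $1_I$. Indeed, suppose it has a $0$ in a column $i\in I$ and a $1$ in a column $i'\notin I$. Since $m_i\geq m_{i'}$, some other row has a $1$ in column $i$ and a $0$ in column $i'$. Interchanging zeros and ones in these four positions preserves all the sums and brings the first row closer to $1_I$.

Now $X(m)\setminus A=X(m-1_I)$. The coefficient of $u_1^{\Sigma A}$ in $N(m)$ is thus a nonzero multiple of the determinant for $m-1_I$ and the remaining strings. This is nonzero by induction. $\square$

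## §3. Thick ideals of tilting modules

In this section $n\geq2$. The extended affine symmetric group $W=S_n\ltimes(e\mathbb Z)^n$ acts on $\mathbb Z^n$, and hence on the monomials $z^x$ in
$$\Omega=\mathbb Q[z_1^{\pm1},\dots,z_n^{\pm1}].$$
Lengths in $W$ are taken with respect to the alcove $a_1>\dots>a_n>a_1-e$.

Each orbit in $\mathbb Z^n$ contains a unique point $a$ with $e>a_1\ge\dots\ge a_n\ge0$. Its stabilizer $W_a$ is a Young subgroup of $S_n$ with at most $e$ blocks. For strictly decreasing $x$ in this orbit, let $w_x$ be the longest element of $W$ taking $a$ to $x$.

The elements so obtained are exactly those $w$ that are longest in $wW_a$ and shortest in $S_nw$. Indeed, all alcoves adjacent to a strictly decreasing $x$ are dominant, so $w_x$ is shortest in $S_nw_x$. Conversely, for such a $w$ the point $w(a)$ is weakly decreasing. If a simple reflection $g\in S_n$ fixed it, then $gw$ would be a longer element of $wW_a$.

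Let $C_w=\sum_uP_{u,w}(1)\,u\in\mathbb ZW$ be the Kazhdan-Lusztig basis specialized at $1$. Its structure constants are nonnegative. Write $w'\le_Rw$ if $C_{w'}$ occurs in $C_wC_u$ for some $u\in W$. Set
$$\operatorname{Alt}=\sum_{g\in S_n}\operatorname{sgn}(g)\,g,\qquad D=\operatorname{Alt}(z^\rho).$$
Note that $\operatorname{Alt}\cdot C_w=0$ unless $w$ is shortest in $S_nw$.

We need two known results. The first is Soergel's character formula, including singular weights [So]:
$$D\cdot\operatorname{ch}T(x)=|W_a|^{-1}\operatorname{Alt}\big(C_{w_x}z^a\big),\qquad x\in Wa. \tag{3.1}$$
For $\mathfrak{gl}_n$ it holds for every $e\geq2$; see [VV] and [LT], together with the Ringel duality in [D].

The second is the description of cells. View $W$ as the group of bijections $w$ of $\mathbb Z$ with $w(i+n)=w(i)+n$. Consider subsets of $\mathbb Z$ whose elements are distinct modulo $n$, and which are unions of $j$ sets on each of which $w$ is decreasing. There is a partition $\operatorname{sh}(w)$ of $n$ whose first $j$ parts add up to the largest size of such a subset.

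By Shi [Sh] and Lusztig [L], the two-sided cells are the fibers of $\operatorname{sh}$. By Lusztig and Xi [LX], the elements $w$ of a two-sided cell that are shortest in $S_nw$ form one right cell. These statements pass from the affine Coxeter group to $W$, because right multiplication by an element of length zero preserves both $\operatorname{sh}$ and right cells. Thus
$$\operatorname{sh}(w_x)=\operatorname{sh}(w_y)\quad\Longrightarrow\quad w_x\le_Rw_y\ \text{ and }\ w_y\le_Rw_x. \tag{3.2}$$

Since $w_x$ is decreasing on each block of $W_a$, the partition $\operatorname{sh}(w_x)$ dominates the partition formed by the block sizes. In particular,
$$\operatorname{sh}(w_x)\in\Pi_n,\qquad \operatorname{sh}(w_{X(\pi)})\trianglerighteq\pi\quad(\pi\in\Pi_n). \tag{3.3}$$

When $e<n$, there is no regular block on which wall-crossing functors could act. The following lemma replaces them.

**Lemma 3.4.** *Let $M\subseteq\Omega$ be a subspace stable under multiplication by symmetric Laurent polynomials and under the projections onto the spans of the $W$-orbits of monomials. Then $M$ is stable under $\operatorname{End}_W(\Omega)$.*

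*Proof.* Let $\mathfrak g$ be the algebra of $\mathbb Q[z^{\pm e}]$-linear endomorphisms of $\mathbb Q[z^{\pm1}]$. Then $\operatorname{End}_W(\Omega)=(\mathfrak g^{\otimes n})^{S_n}$. For $g\in\mathfrak g$, put
$$d(g)=\sum_{i=1}^n1^{\otimes(i-1)}\otimes g\otimes1^{\otimes(n-i)}.$$
These elements generate $(\mathfrak g^{\otimes n})^{S_n}$. Indeed, that space is spanned by the tensors $g^{\otimes n}$, and Newton's identities express $g^{\otimes n}$ in terms of the $d(g^j)$.

The elements $g$ with $d(g)M\subseteq M$ form a Lie subalgebra $\mathfrak g'$, and it suffices to show that $\mathfrak g'=\mathfrak g$. For $i\in\mathbb Z/e\mathbb Z$, let $p_i$ be the projection onto the powers of $z$ with exponent congruent to $i$. The operator $d(p_i)$ is a scalar on the span of each orbit, so $p_i\in\mathfrak g'$. Multiplication by $z^j$ also lies in $\mathfrak g'$, since $d(z^j)$ is a power sum.

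If $e\nmid j$, the summands $z^jp_i$ of $z^j$ are simultaneous eigenvectors for the operators $\operatorname{ad}p_h$, with distinct systems of eigenvalues. Hence they lie in $\mathfrak g'$. Moreover,
$$[z^{je-1}p_{i+1},\,zp_i]=z^{je}(p_i-p_{i+1}).$$
Together with $z^{je}\in\mathfrak g'$, this gives $z^{je}p_i\in\mathfrak g'$. The elements $z^jp_i$ span $\mathfrak g$. $\square$

**Lemma 3.5.** *If $w_y\le_Rw_x$, then $T(y)\in\langle T(x)\rangle$.*

*Proof.* Let $M$ be the span of the polynomials $D\cdot\operatorname{ch}T$ with $T\in\langle T(x)\rangle$. By (T1) it is stable under multiplication by symmetric Laurent polynomials. By (3.1) it is stable under the orbit projections. So Lemma 3.4 applies.

Write $x\in Wa$ and $y\in Wb$ as above, and choose $u$ such that $C_{w_y}$ occurs in $C_{w_x}C_u$. There is a $\varphi\in\operatorname{End}_W(\Omega)$ that vanishes on the other orbits and satisfies
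$$\varphi(z^a)=|W_a|^{-1}\sum_{g\in W_a}g\,C_uz^b.$$
We have $C_{w_x}g=C_{w_x}$ for $g\in W_a$. Applying $\varphi$ to (3.1) therefore shows that $\operatorname{Alt}(C_{w_x}C_uz^b)\in M$.

The sum of the elements of $W_b$ is the Kazhdan-Lusztig element of its longest element. Expand
$$C_{w_x}C_u\sum_{g\in W_b}g=\sum_wc_wC_w .$$
All $c_w$ are nonnegative, and only elements $w$ that are longest in $wW_b$ occur. Also $c_{w_y}>0$, since $C_{w_y}g=C_{w_y}$ for $g\in W_b$.

Apply this identity to $z^b$ and then apply $\operatorname{Alt}$. The terms for which $w$ is not shortest in $S_nw$ disappear. By (3.1), what remains is $D$ times a linear combination of indecomposable tilting characters, in which $\operatorname{ch}T(y)$ has a positive coefficient. This element lies in $M$, and the indecomposable tilting characters are linearly independent. Hence $T(y)\in\langle T(x)\rangle$. $\square$

**Theorem 3.6.** *Every indecomposable module $T(x)$ satisfies $T(x)\sim T_\pi$ for a unique $\pi\in\Pi_n$, namely $\pi=\operatorname{sh}(w_x)$. Moreover, $T_\sigma\in\langle T_\pi\rangle$ if and only if $\pi\trianglelefteq\sigma$.*

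*Proof.* If $T_\sigma\in\langle T_\pi\rangle$, then $\operatorname{ev}_\sigma(T_\pi)\ne0$ by Lemma 2.2, because $\operatorname{ev}_\sigma(T_\sigma)\ne0$. So $\pi\trianglelefteq\sigma$ by Proposition 2.3. In particular, the $T_\pi$ are pairwise inequivalent.

By (3.2) and Lemma 3.5, $\operatorname{sh}(w_x)=\operatorname{sh}(w_y)$ implies $T(x)\sim T(y)$. Therefore $\pi\mapsto\operatorname{sh}(w_{X(\pi)})$ is injective. By (3.3) it is a permutation of the finite poset $\Pi_n$ that moves each element weakly upward, so it is the identity. This proves the first assertion.

Finally, suppose $\pi\trianglelefteq\sigma$. Then $\operatorname{ev}_\sigma(T_\pi\otimes T_\sigma)\neq0$, so this tensor product has an indecomposable summand $T$ with $\operatorname{ev}_\sigma(T)\neq0$. Let $T\sim T_\tau$. Then $\operatorname{ev}_\sigma(T_\tau)\neq0$, which gives $\tau\trianglelefteq\sigma$. Also $T_\tau\in\langle T_\sigma\rangle$, which gives $\sigma\trianglelefteq\tau$. Hence $T_\sigma\sim T\in\langle T_\pi\rangle$. $\square$

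## §4. Classification of thick ideals

In this section we assume $t^2=q^{2c}$ for some integer $c$. The other values of $t$ are treated in Corollary 5.2. Call $n$ *admissible* if $n\geq2$ and $n\equiv c\pmod e$. The functor $\Psi_n$ is defined for every admissible $n$.

Let $\Lambda_c$ be the set of partitions with fewer than $e$ parts and size congruent to $c$ modulo $e$. These are the dominant weights of $\mathfrak{sl}_e$ in one coset of the root lattice. For admissible $n\geq|\lambda|$, add columns of length $e$ to $\lambda$ to obtain $\lambda^{(n)}\in\Pi_n$. Every element of $\Pi_n$ arises uniquely in this way.

Write $\lambda\le\mu$ if $\lambda^{(n)}\trianglelefteq\mu^{(n)}$. This does not depend on $n$ and is the usual order on weights. For each $\lambda$, all but finitely many $\mu\in\Lambda_c$ satisfy $\mu\geq\lambda$, because the inverse Cartan matrix of $\mathfrak{sl}_e$ has positive entries.

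Let $B_\lambda\in\mathcal S$ be the image of the idempotent $\varepsilon_{\kappa(\lambda)}$ on $\uparrow^{\otimes|\kappa(\lambda)|}$. It is indecomposable. Since $\kappa(\lambda^{(n)})=\kappa(\lambda)$, we have $\Psi_n(B_\lambda)=T_{\lambda^{(n)}}$.

**Lemma 4.1.** *Let $X,Y\in\mathcal S$, with $Y$ indecomposable and $\Psi_n(Y)\neq0$. Then $\Psi_n(Y)$ is indecomposable, and $Y\in\langle X\rangle$ if and only if $\Psi_n(Y)\in\langle\Psi_n(X)\rangle$.*

*Proof.* As $\Psi_n$ is full, $\operatorname{End}(\Psi_nY)$ is a nonzero quotient of the local algebra $\operatorname{End}(Y)$. This proves the first claim, and the "only if" part of the second is clear.

Suppose $\Psi_nY\in\langle\Psi_nX\rangle$. By Lemma 1.2, $\Psi_n(\epsilon\otimes1_Y)$ has a section, which we lift to a morphism $g$ of $\mathcal S$. The endomorphism $(\epsilon\otimes1_Y)g$ of $Y$ maps to the identity of a nonzero object. It is therefore not nilpotent, and so it is invertible. Lemma 1.2 gives $Y\in\langle X\rangle$. $\square$

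**Theorem 4.2.** *Assume $t^2=q^{2c}$.*

(i) *Each indecomposable $Y\in\mathcal S$ satisfies $Y\sim B_\lambda$ for a unique $\lambda\in\Lambda_c$, which we call the type of $Y$. Moreover, $B_\mu\in\langle B_\lambda\rangle$ if and only if $\lambda\le\mu$.*

(ii) *The map $I\mapsto\{\lambda\mid B_\lambda\in I\}$ is an isomorphism from the lattice of thick ideals of $\mathcal S$ to the lattice of upper sets of $\Lambda_c$. Every thick ideal is generated by finitely many of the $B_\lambda$.*

(iii) *The prime thick ideals are $0$ and the ideals $P_\lambda$ $(\lambda\in\Lambda_c)$ corresponding to the upper sets $\{\mu\mid\mu\not\le\lambda\}$. For every admissible $n\geq|\lambda|$,*
$$P_\lambda=\{X\in\mathcal S\mid\operatorname{ev}_{\lambda^{(n)}}(\Psi_nX)=0\}.\tag{4.3}$$

*Proof.* (i) Choose an admissible $n$ so large that $\Psi_nY\neq0$. By Theorem 3.6, $\Psi_nY\sim\Psi_nB_\lambda$ for some $\lambda$ with $|\lambda|\le n$. Lemma 4.1, applied in both directions, gives $Y\sim B_\lambda$. The statement about inclusions follows from the same two results on taking $n\geq|\lambda|,|\mu|$. It implies uniqueness.

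(ii) A thick ideal is determined by its indecomposable objects. So (i) shows that the map is injective and takes values in upper sets. Conversely, given an upper set, consider the objects all of whose indecomposable summands have type in that set. They form a thick ideal, since each indecomposable summand of $Y\otimes Z$, for indecomposable $Y$, has type at least that of $Y$.

A nonempty upper set contains some $\lambda$, and only finitely many of its elements fail to be $\geq\lambda$. This gives finite generation.

(iii) The right side of (4.3) is a prime thick ideal $P$ by Lemma 2.2. It does not contain $B_\lambda$, so by (i) it does not contain $B_\mu$ for any $\mu\le\lambda$.

Conversely, suppose $B_\mu\notin P$. Then $\Psi_nB_\mu\sim T_{\nu^{(n)}}$ for some $\nu$, and $\nu\le\lambda$ by Proposition 2.3. Lemma 4.1 gives $B_\mu\sim B_\nu$, so $\mu=\nu\le\lambda$. Thus $P=P_\lambda$.

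The zero ideal is prime, because two given nonzero objects both survive under $\Psi_n$ for large $n$. Now let $P$ be any nonzero prime. The types outside $P$ form a nonempty finite lower set $\{\mu_1,\dots,\mu_j\}$. The product $B_{\mu_1}\otimes\dots\otimes B_{\mu_j}$ has an indecomposable summand outside $P$. Its type $\lambda$ belongs to this set and is at least every $\mu_i$. Hence $P=P_\lambda$. $\square$

If $\sigma=(n)$, then $\operatorname{ev}_\sigma$ is the whole character. So (4.3) identifies the objects that Schur-Weyl duality kills.

**Corollary 4.4.** *Let $n$ be admissible and let $Y$ be indecomposable of type $\lambda$. Then $\Psi_n(Y)\neq0$ if and only if $|\lambda|\le n$. In that case $\Psi_n(Y)=T(x)$ for some $x$, and $\lambda^{(n)}=\operatorname{sh}(w_x)$.*

*Proof.* The condition $\lambda\le(n)$ is equivalent to $|\lambda|\le n$. The last assertion is Theorem 3.6. $\square$

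**Remark 4.5.** For $e=2$ the thick ideals form a chain, and the $B_\lambda$ come from staircase partitions. For $e\geq3$ the poset $\Lambda_c$ is not totally ordered. For example, if $e=3$ and $c=0$, the weights $(3)$ and $(3,3)$ are incomparable. Their cores $(4,2)$ and $(2,2,1,1)$ generate incomparable ideals.

## §5. Ideals of morphisms

For now $t$ is arbitrary. A *tensor ideal* $\mathfrak a$ of $\mathcal S$ is a family of subspaces of the morphism spaces that is closed under composition and tensor product with arbitrary morphisms. By bending strands, it is determined by the two-sided ideals $\mathfrak a_k=\mathfrak a\cap H_k$.

A proper tensor ideal is *prime* if it contains $f$ or $g$ whenever it contains $f\otimes g$. The objects whose identity lies in $\mathfrak a$ form a thick ideal $\operatorname{Ob}(\mathfrak a)$, which is prime if $\mathfrak a$ is prime.

**Proposition 5.1.** *Every nonzero tensor ideal $\mathfrak a$ contains $\varepsilon_\kappa$ for some $e$-core $\kappa$.*

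*Proof.* Choose $0\neq h\in\mathfrak a_k$ and $n\geq\max(k,2)$, so that $h$ acts nontrivially on $V^{\otimes k}$. The Steinberg module $\mathrm{St}=T_{(n)}$ has the form $\varepsilon V^{\otimes j}$ for an idempotent $\varepsilon\in H_j$.

The image of $h\otimes1$ on $V^{\otimes k}\otimes\mathrm{St}$ is $h(V^{\otimes k})\otimes\mathrm{St}$. This module is projective and injective by (T3), so it splits off both the source and the target. Hence there is a module endomorphism $g$ for which $g(h\otimes1)$ is a nonzero idempotent. By (T2), $g$ lifts to $\tilde g\in H_{k+j}$. Then $\tilde g(h\otimes\varepsilon)\in\mathfrak a_{k+j}$ is not nilpotent, so $\mathfrak a_{k+j}$ contains a nonzero idempotent $f$.

Every simple module is a composition factor of a Specht module, so $f$ acts nontrivially on some $S^\nu$. Choose an $e$-core $\kappa$ whose diagram contains $\nu$, for example a large partition of the form $(e-1)\rho$. The restriction of $S^\kappa$ to $H_{k+j}$ has $S^\nu$ as a subquotient [M], so $f$ acts nontrivially on $S^\kappa$. The block of $S^\kappa$ is a matrix algebra, and therefore it lies in $\mathfrak a$. $\square$

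**Corollary 5.2.** *If $t^2$ is not a power of $q^2$, then $\mathcal S$ has no nonzero proper tensor ideals and no nonzero proper thick ideals.*

*Proof.* Let $\kappa$ be an $e$-core. The closure of $\varepsilon_\kappa$ in $\operatorname{End}(\mathbf 1)=\mathbb K$ is
$$\prod_{b\in\kappa}\frac{tq^{\operatorname{ct}(b)}-t^{-1}q^{-\operatorname{ct}(b)}}{q^{\operatorname{hk}(b)}-q^{-\operatorname{hk}(b)}},$$
where $\operatorname{ct}$ and $\operatorname{hk}$ denote content and hook length. This is Wenzl's formula [W] for generic $q$. It specializes to our $q$ because $\varepsilon_\kappa$ lifts to a primitive idempotent of type $\kappa$ under deformation of $q$, and no hook length is divisible by $e$.

The product is nonzero by the hypothesis on $t$. So by Proposition 5.1 every nonzero tensor ideal contains $1_{\mathbf 1}$. For a nonzero thick ideal, apply this to the morphisms that factor through its objects. It follows that $\mathbf 1$ is a summand of one of those objects. $\square$

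To recover a prime ideal from its objects, we need a bound that is independent of the tensor degree.

**Lemma 5.3.** *Let $k>n$, and let $A$ be the quotient of $H_k$ by the two-sided ideal generated by $a_{n+1}$. Then $(\operatorname{rad}A)^{n(n-1)+1}=0$.*

*Proof.* Under the automorphism $T_i\mapsto-T_i^{-1}$, the ideal generated by $a_{n+1}$ becomes the span of the Murphy basis elements whose shapes have more than $n$ columns [M]. Hu and Mathas [HM] construct a graded cellular basis of $H_k$ that is triangular with respect to the Murphy basis. So $A$ is a graded cellular algebra. After transposing labels, its cell modules are indexed by the partitions of $k$ with at most $n$ rows.

By Brundan and Kleshchev [BK], the graded decomposition numbers are the coefficients
$$d_{\lambda\mu}(v)\in\delta_{\lambda\mu}+v\,\mathbb Z_{\geq0}[v]$$
of the canonical basis of the level one Fock space. The graded Cartan matrix of $A$ has entries $\sum_\lambda d_{\lambda\mu}(v)d_{\lambda\nu}(v)$, where $\lambda$ runs over partitions with at most $n$ rows [HM].

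We claim that these $d_{\lambda\mu}(v)$ have degree at most $n(n-1)/2$. By [LT], they may be computed in the $v$-deformed wedge space with $n$ factors. There the bar involution takes a standard wedge to $\pm v^\alpha$ times the reversed wedge, where $0\le\alpha\le n(n-1)/2$. The straightening rules have coefficients in $\mathbb Z[v^{-1}]$. Applying the bar involution to a canonical basis element thus produces coefficients in $v^{n(n-1)/2}\mathbb Z[v^{-1}]$. The element is bar-invariant, which proves the claim.

It follows that the basic algebra of $A$ is graded in degrees $0,\dots,n(n-1)$, with semisimple part of degree zero. Its radical is its part of positive degree. The nilpotency index of the radical is a Morita invariant, so the lemma follows. $\square$

Now assume again that $t^2=q^{2c}$. Given $\lambda\in\Lambda_c$, choose an admissible $n\geq|\lambda|$. Let $F_\lambda$ be the composite of three monoidal functors: first $\Psi_n$, then restriction to the Levi subalgebra whose block sizes are the column lengths of $\lambda^{(n)}$, and finally the quotient of its tilting category by negligible morphisms. The target is a product of Verlinde categories [AP]. Let $\mathfrak p_\lambda$ be the kernel of $F_\lambda$ on morphisms.

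**Theorem 5.4.** *Assume $t^2=q^{2c}$.*

(i) *The ideal $\mathfrak p_\lambda$ is the largest tensor ideal $\mathfrak a$ with $\operatorname{Ob}(\mathfrak a)\subseteq P_\lambda$. In particular, it does not depend on $n$.*

(ii) *The prime tensor ideals that contain an antisymmetrizer are exactly the $\mathfrak p_\lambda$ with $\lambda\in\Lambda_c$. Moreover, $\mathfrak p_\mu\subseteq\mathfrak p_\lambda$ if and only if $\lambda\le\mu$.*

*Proof.* The target of $F_\lambda$ is semisimple and rigid with a simple unit object. Tensor products of nonzero morphisms there are nonzero, so $\mathfrak p_\lambda$ is prime. It contains $a_{n+1}$ by (T2). An object is killed by $F_\lambda$ exactly when every indecomposable summand of its restriction has quantum dimension zero. By the proof of Lemma 2.2 and (4.3), $\operatorname{Ob}(\mathfrak p_\lambda)=P_\lambda$.

Let $\mathfrak p$ be any prime containing an antisymmetrizer $a_{n'+1}$. Let $\mathfrak a$ be a tensor ideal with $\operatorname{Ob}(\mathfrak a)\subseteq\operatorname{Ob}(\mathfrak p)$. We claim that $\mathfrak a\subseteq\mathfrak p$.

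Every idempotent in $\mathfrak a_m$ belongs to $\mathfrak p_m$. Each element of a finite-dimensional algebra is nilpotent modulo an idempotent that is a polynomial in it with no constant term. So the image of $\mathfrak a_m$ in $H_m/\mathfrak p_m$ is a nil ideal, and it lies in the radical.

Take $h\in\mathfrak a_k$ with $k\ge1$, and choose $d>\max\{n'(n'-1),\,n'\}$. Then
$$h^{\otimes d}=\prod_{i=1}^d\big(1^{\otimes k(i-1)}\otimes h\otimes1^{\otimes k(d-i)}\big)$$
is a product of $d$ elements of $\mathfrak a_{kd}$. By Lemma 5.3 it belongs to $\mathfrak p$, and since $\mathfrak p$ is prime, $h\in\mathfrak p$. Also $\mathfrak a_0=0$, because $\mathfrak a$ is proper. This proves the claim, and taking $\mathfrak p=\mathfrak p_\lambda$ gives (i).

For (ii), let $\mathfrak p$ be as above. It is nonzero, so $\operatorname{Ob}(\mathfrak p)$ is a nonzero prime thick ideal by Proposition 5.1. By Theorem 4.2 it equals $P_\lambda$ for some $\lambda$. The claim, applied in both directions, gives $\mathfrak p=\mathfrak p_\lambda$. Finally, by (i), $\mathfrak p_\mu\subseteq\mathfrak p_\lambda$ is equivalent to $P_\mu\subseteq P_\lambda$, and hence to $\lambda\le\mu$. $\square$

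**Remark 5.5.** For $\lambda=(n)$ the Levi subalgebra is the torus, and $\mathfrak p_{(n)}$ is the kernel of $\Psi_n$. By Section 1, its intersection with $H_k$ is the kernel of the action of $H_k(r,s)$ on tensor space defined in [BW]. Theorem 5.4 shows that the prime ideals containing this kernel are the $\mathfrak p_\lambda$ with $|\lambda|\le n$. They are therefore in bijection with the partitions of $n$ into at most $e$ parts.

## References

[AP] H. H. Andersen and J. Paradowski, *Fusion categories arising from semisimple Lie algebras*, Comm. Math. Phys. **169** (1995), 563–588.

[B] J. Brundan, *Representations of the oriented skein category*, arXiv:1712.08953.

[BEEO] J. Brundan, I. Entova-Aizenbud, P. Etingof and V. Ostrik, *Semisimplification of the category of tilting modules for $GL_n$*, Adv. Math. **375** (2020).

[BK] J. Brundan and A. Kleshchev, *Graded decomposition numbers for cyclotomic Hecke algebras*, Adv. Math. **222** (2009), 1883–1942.

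[BN] J. Beck and H. Nakajima, *Crystal bases and two-sided cells of quantum affine algebras*, Duke Math. J. **123** (2004), 335–402.

[BW] G. Benkart and S. Witherspoon, *Representations of two-parameter quantum groups and Schur-Weyl duality*, arXiv preprint, 2001.

[C] J. Comes, *Ideals in Deligne's tensor category $\mathrm{Rep}(GL_\delta)$*, Math. Res. Lett. **21** (2014), 969–984.

[CEO] K. Coulembier, P. Etingof and V. Ostrik, *Tensor ideals of abelian type and quantum groups*, preprint, 2025.

[Co] K. Coulembier, *Tensor ideals, Deligne categories and invariant theory*, Selecta Math. **24** (2018), 4659–4710.

[D] S. Donkin, *The $q$-Schur Algebra*, London Math. Soc. Lecture Note Ser. **253**, 1998.

[DPS] J. Du, B. Parshall and L. Scott, *Quantum Weyl reciprocity and tilting modules*, Comm. Math. Phys. **195** (1998), 321–352.

[HM] J. Hu and A. Mathas, *Graded cellular bases for the cyclotomic Khovanov-Lauda-Rouquier algebras of type A*, Adv. Math. **225** (2010), 598–642.

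[L] G. Lusztig, *The two-sided cells of the affine Weyl group of type $\tilde A_n$*, in Infinite-Dimensional Groups with Applications, MSRI Publ. **4**, 1985, 275–283.

[LT] B. Leclerc and J.-Y. Thibon, *Littlewood-Richardson coefficients and Kazhdan-Lusztig polynomials*, Adv. Stud. Pure Math. **28** (2000), 155–220.

[LX] G. Lusztig and N. Xi, *Canonical left cells in affine Weyl groups*, Adv. Math. **72** (1988), 284–288.

[M] A. Mathas, *Iwahori-Hecke Algebras and Schur Algebras of the Symmetric Group*, Univ. Lecture Ser. **15**, Amer. Math. Soc., 1999.

[Mc] K. McGerty, *Cells in quantum affine $\mathfrak{sl}_n$*, Int. Math. Res. Not. (2003), 1341–1361.

[O] V. Ostrik, *Tensor ideals in the category of tilting modules*, Transform. Groups **2** (1997), 279–287.

[R] H. J. Ryser, *Combinatorial properties of matrices of zeros and ones*, Canad. J. Math. **9** (1957), 371–377.

[Sh] J.-Y. Shi, *The Kazhdan-Lusztig Cells in Certain Affine Weyl Groups*, Lecture Notes in Math. **1179**, Springer, 1986.

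[So] W. Soergel, *Kazhdan-Lusztig polynomials and a combinatoric for tilting modules*, Represent. Theory **1** (1997), 83–114; *Character formulas for tilting modules over Kac-Moody algebras*, Represent. Theory **2** (1998), 432–448.

[VV] M. Varagnolo and E. Vasserot, *On the decomposition matrices of the quantized Schur algebra*, Duke Math. J. **100** (1999), 267–297.

[W] H. Wenzl, *Hecke algebras of type $A_n$ and subfactors*, Invent. Math. **92** (1988), 349–383.
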